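\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{condition}[thm]{Condition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Higgs}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SheafHom}{\mathcal{H}om}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\EndProof}{\hfill $\Box$\medskip}

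\begin{document}

\begin{center}
{\Large\bf Integral motives of moduli spaces of sheaves\\ over Poisson surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\M$ be a smooth projective fine moduli space of stable sheaves on a
$K3$, abelian, or other Poisson surface $S$. We prove that the Chow motive
of $\M$, with integral coefficients, is a direct summand of the motive of
$S^{[N]}\times\Pic^0(S)$ for some $N$, and that the integral Chow ring of
$\M$ is a split quotient of the Chow ring of this product. The result holds
in every characteristic. For ruled surfaces, and for Higgs bundles, the
Hilbert scheme can be replaced by powers of a Jacobian. Over a very general
curve we deduce the integral Hodge conjecture, in all degrees, for these
moduli spaces.
\end{abstract}

{\scriptsize
\tableofcontents
}

\section{Introduction}
\label{sec-introduction}

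Let $S$ be a smooth connected projective surface over an algebraically
closed field $k$. Fix a polarization and a class $v$ in the Grothendieck
ring $K(S)$. We consider connected components $\M$ of the moduli scheme of
stable sheaves numerically equivalent to $v$, subject to the following.

\begin{condition}
\label{cond-moduli}
$\M$ is smooth and projective, and one of the following holds.
\begin{enumerate}
\item[(a)] $S$ is a $K3$ or an abelian surface.
\item[(b)] $\Ext^2(E,F)=0$ for all sheaves $E$, $F$ parametrized by $\M$.
\end{enumerate}
\end{condition}

Case (b) includes sheaves of positive rank on a non-symplectic Poisson
surface, and sheaves of dimension one on a del Pezzo surface. All the compact
moduli spaces treated by Markman in \cite{markman-integral} satisfy the
condition. Set
\[
m:=\dim\M,\qquad n(v):=\gcd\{\chi(x\cdot v)\ :\ x\in K(S)\}.
\]
We call $\M$ {\em fine} if $n(v)=1$. A universal sheaf $\E$ on $S\times\M$
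then exists \cite{mukai}. On a complex non-symplectic Poisson surface every
primitive class has $n(v)=1$, since the Euler pairing on $K^0_{top}(S)$ is
perfect and all its classes are algebraic.

Markman proved that $H^*(\M,\ZZ)$ is generated by the Chern classes of the
K\"unneth factors of $\E$ in topological $K$-theory. If $S$ is rational,
these factors are algebraic, and he obtained the integral Chow ring as well.
On the remaining Poisson surfaces algebraic $K$-theory has no K\"unneth
formula. One can expand Chern characters instead, but that introduces
denominators. Our main result controls the algebraic cycles on $\M$ over
$\ZZ$, for all these surfaces.

Denote by $\h(X)$ the Chow motive of $X$ with {\em integral} coefficients,
by $S^{[N]}$ the Hilbert scheme of $N$ points, and by $\Pic^0(S)$ the Picard
variety.

\begin{thm}
\label{thm-main}
Let $\M$ be a fine moduli space satisfying Condition \ref{cond-moduli}.
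There is an integer $N$, such that the following hold with
$Y:=S^{[N]}\times\Pic^0(S)$.
\begin{enumerate}
\item
\label{item-summand}
$\h(\M)$ is a direct summand of $\h(Y)$. Explicitly, there are integral cycle
classes $\alpha\in\CH^{\dim Y}(\M\times Y)$ and $\beta\in\CH^m(Y\times\M)$
with $\beta\circ\alpha=[\Delta_\M]$.
\item
\label{item-ring}
For every smooth variety $T$, the map
\[
\alpha^*\ :\ \CH^*(Y\times T)\ \longrightarrow\ \CH^*(\M\times T)
\]
is a surjective homomorphism of graded rings, with additive section $\beta^*$.
\end{enumerate}
\end{thm}

Hence, in any theory on which integral correspondences act, the groups of
$\M$ are direct summands of those of $Y$. This applies to higher Chow groups,
Griffiths groups, unramified cohomology, and the defect of the integral Hodge
conjecture. In characteristic $p$ it applies to crystalline cohomology,
including its torsion.

If $\M$ is not fine, the following version holds. Example \ref{ex-non-fine}
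shows that it becomes false over $\ZZ$.

\begin{thm}
\label{thm-non-fine}
Let $\M$ satisfy Condition \ref{cond-moduli}. With coefficients in
$\ZZ[1/n(v)]$, the motive of $\M$ is a direct summand of the motive of
$S^{[N]}\times\Pic^0(S)\times\PP^l$, for some $N$ and $l$.
\end{thm}

Over a ruled surface the Hilbert scheme can be eliminated. Let $C$ be a smooth
connected projective curve with Jacobian $J$. Let $\J(C)$ be the class of
integral Chow motives which are direct summands of finite sums of motives of
the form $\h(J^a\times\PP^b)$. It is closed under sums, summands, tensor
products, and effective Tate twists.

\begin{thm}
\label{thm-ruled}
In Theorem \ref{thm-main}, assume that $S$ is birational to $C\times\PP^1$.
Then $\h(\M)$ belongs to $\J(C)$.
\end{thm}

The case $C=\PP^1$ recovers Theorem 2 of \cite{markman-integral}.

\medskip
{\bf Higgs bundles:}
Let $k=\CC$, assume that $C$ has genus $g\geq 2$, and let $D\geq 0$ be a
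divisor on $C$. For coprime $r$ and $d$, let $\Higgs=\Higgs(r,d,D)$ be the
moduli space of stable pairs $(E,\varphi:E\to E\otimes K_C(D))$ of rank $r$
and degree $d$. The group $\Gm$ acts by scaling $\varphi$. The components of
the fixed locus are smooth and projective. One of them is the moduli space of
stable vector bundles of rank $r$ and degree $d$.

\begin{thm}
\label{thm-higgs}
The motive of every component of $\Higgs^{\Gm}$ belongs to $\J(C)$.
The Voevodsky motive of $\Higgs$, with integral coefficients, is isomorphic to
a Chow motive in $\J(C)$.
\end{thm}

Recall that the {\em integral Hodge conjecture} for a variety asserts that
each of its integral Hodge classes is the class of an algebraic cycle with
integral coefficients.

\begin{thm}
\label{thm-hodge}
Let $k=\CC$ and assume that the Hodge group of $J$ is $\Sp_{2g}$, as it is for
a very general curve. Let $X$ be a moduli space as in Theorem \ref{thm-ruled},
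or $\Higgs(r,d,D)$, or a component of its fixed locus.
\begin{enumerate}
\item
\label{item-hodge}
The integral Hodge conjecture holds for $X$ in every degree.
\item
\label{item-lattice}
Let $X'$ be another such variety, attached to the same curve. If the Hodge
structures $H^i(X,\QQ)$ and $H^i(X',\QQ)$ are isomorphic, then so are
$H^i(X,\ZZ_{(p)})$ and $H^i(X',\ZZ_{(p)})$, for every prime $p$.
\end{enumerate}
\end{thm}

Part \ref{item-hodge} depends on $J$ being a Jacobian. The integral Hodge
conjecture fails for very general principally polarized abelian varieties of
dimension at least four \cite{egfs}.

Our method gives no useful bound on $N$, and it does not identify the summand
in Theorem \ref{thm-main}. In particular, we do not decide whether a fine
moduli space over a $K3$ surface has the integral motive of the Hilbert scheme
of the same dimension.

\medskip
{\bf Related works:}
The expression of the diagonal of $\M$ as a Chern class is due to Ellingsrud
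and Str{\o}mme \cite{es}, Beauville \cite{beauville}, and Markman
\cite{markman-diagonal}. Marian and Zhao applied it to zero-cycles over $K3$
surfaces \cite{marian-zhao}. The closest predecessor of Theorem \ref{thm-main}
is the theorem of B\"ulles: over a $K3$ or abelian surface, the motive of $\M$
with {\em rational} coefficients is a summand of a sum of twists of motives of
powers of $S$ \cite{bulles}. Totaro used a formula for the diagonal to study
the integral cohomology and motive of $S^{[N]}$ itself \cite{totaro}.
Theorem \ref{thm-higgs} was proven with rational coefficients by Hoskins and
Pepin Lehalleur \cite{hpl}, and the motive of the moduli space of vector
bundles was studied by del Ba\~no \cite{del-bano}. For the rational Hodge
conjecture on moduli spaces of bundles over a general curve see
\cite{bkn,biswas-narasimhan}.

The proof of Theorem \ref{thm-main} replaces the K\"unneth decomposition by a
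classifying morphism. We show that a class in $K(S\times T)$, with $T$ smooth
and {\em affine}, is pulled back from a Hilbert scheme of points, apart from
its determinant (Proposition \ref{prop-classifying}). By Jouanolou's device
\cite{jouanolou}, we may replace $\M$ by an affine variety with the same Chow
groups. The graph of the classifying morphism of $\E$ is then $\alpha$, and the
formula for the diagonal supplies $\beta$. Passing from a bundle to an ideal
sheaf by means of general sections is classical, and so is its use in comparing
moduli spaces with Hilbert schemes (see \cite{huybrechts-lehn}). The Hilbert
scheme of infinite affine space is related to $K$-theory in a similar spirit
in \cite{hjnty}.

Section \ref{sec-universal} contains the proofs of Theorems \ref{thm-main} and
\ref{thm-ruled}. Moduli spaces which are not fine are treated in section
\ref{sec-non-fine}, Higgs bundles in section \ref{sec-higgs}, and Hodge classes
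in section \ref{sec-hodge}.

\subsection{Notation}

Varieties are quasi-projective. For a smooth variety $X$, we write $K(X)$ for
the Grothendieck ring of algebraic vector bundles and $\CH^*(X)$ for the
integral Chow ring. Pullbacks from the factors of a product are often omitted.
If $X$ is projective, $\pi_!:K(X\times T)\to K(T)$ is the push-forward along
the projection. It commutes with pullback by any morphism of smooth varieties
$T'\to T$. Given $y\in K(X\times T)$ and $y'\in K(X\times T')$, we set
\[
\langle y,y'\rangle\ :=\ -\pi_!(y^\vee\cdot y')\ \in\ K(T\times T').
\]

\section{The retraction via a universal sheaf}
\label{sec-universal}

Section \ref{sec-diagonal} recalls the formula for the diagonal and extracts
from it a criterion for being a direct summand. The classifying morphism is
constructed in section \ref{sec-classifying}. We combine the two in section
\ref{sec-proof-main} and specialize to ruled surfaces in section
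\ref{sec-ruled}.

\subsection{The class of the diagonal}
\label{sec-diagonal}

The next lemma is the computation underlying \cite{beauville} and
\cite{markman-diagonal}. We need it in the integral Chow ring, in any
characteristic, and in three different situations, so we recall Markman's
argument.

\begin{lemma}
\label{lemma-degeneracy}
Let $X$ be a smooth connected variety and $\Gamma\subset X$ a smooth connected
closed subvariety of codimension $m\geq 1$. Let $\V$ be a perfect complex on
$X$, whose restriction to $X\setminus\Gamma$ is a vector bundle placed in
degree $1$. Assume that locally along $\Gamma$ it is quasi-isomorphic to
\[
\OO\to\OO^m\to\OO \quad (m\mbox{ even}), \qquad\mbox{or to}\qquad
\OO\to\OO^m,
\]
starting in degree $0$, where the $m$ entries of each differential generate the
ideal of $\Gamma$. Then $c_m(-[\V])=[\Gamma]$ in $\CH^m(X)$.
\end{lemma}

\noindent
{\bf Proof:}
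Let $b:\widetilde X\to X$ be the blow-up of $\Gamma$ and
$\iota:B\hookrightarrow\widetilde X$ the exceptional divisor. Let $h$ be the
hyperplane class of a fiber $\PP^{m-1}$ of $B\to\Gamma$. Each differential of
the local complex pulls back to the product of an equation of $B$ and a nowhere
vanishing map.

Consider the first case. The local description shows that the sheaf
$\mathcal{H}^1(Lb^*\V)$ is an extension of a vector bundle $W$ of rank $m-2$ by
$\iota_*L_1$, and that $\mathcal{H}^2(Lb^*\V)=\iota_*L_2$, where $L_1$ and $L_2$
are line bundles on $B$. There is no other cohomology. On $\PP^{m-1}$ we have
\[
L_1=\OO(-1),\qquad L_2=\OO,\qquad W=\ker[\OO^m\to\OO(1)]/\OO(-1).
\]
Riemann--Roch without denominators gives
$c(\iota_*L)=1+\iota_*\left((1+c_1(L)-B)^{-1}\right)$
(\cite{fulton}, section 15.3). Since $c_m(W)=0$, the class
\[
b^*c_m(-[\V])\ =\ c_m(W+\iota_*L_1-\iota_*L_2)
\]
equals $\iota_*z$, where $z\in\CH^{m-1}(B)$ is a universal polynomial in $B$,
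$c_1(L_1)$, $c_1(L_2)$, and the Chern classes of $W$. Its push-forward to $X$ is
$[\Gamma]$ times the degree of $z$ on $\PP^{m-1}$. To find this degree we may
substitute $c_1(L_1)=B$ and $c_1(L_2)=0$. The total Chern class becomes
$c(W)(1-B^2)$, so $z$ restricts to $h\,c_{m-2}(W)$. This has degree $1$, because
$c(W)$ restricts to $(1-h^2)^{-1}$ and $m$ is even.

In the second case $L_2$ is absent and $W$ restricts to $\OO^m/\OO(-1)$. The
total Chern class becomes $c(W)(1+B)$, and $z$ restricts to
$c_{m-1}(W)=h^{m-1}$.
\EndProof

\begin{prop}
\label{prop-diagonal}
{\rm (\cite{beauville,markman-diagonal})}
Let $\M$ satisfy Condition \ref{cond-moduli}. Let $\phi:P\to\M$ be a smooth
surjective morphism with connected fibers, which classifies a family $\E$ on
$S\times P$. Then
\[
c_m\langle\E,\E\rangle\ =\ [P\times_\M P]\qquad\mbox{in }\CH^m(P\times P).
\]
\end{prop}

\noindent
{\bf Proof:}
We may assume $m\geq 1$. Apply Lemma \ref{lemma-degeneracy} to
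$\Gamma:=P\times_\M P$ and the complex $\V$ with fibers $R\Hom(E,F)$. By
stability, $\Hom(E,F)$ vanishes off $\Gamma$ and is one-dimensional on $\Gamma$,
where $\Ext^1(E,F)$ has dimension $m$. The group $\Ext^2(E,F)$ is dual to
$\Hom(F,E)$ in case (a) and vanishes in case (b). So a minimal local model of
$\V$ has the required terms, and its differentials vanish on $\Gamma$. The
derivative of the first differential, in the directions normal to $\Gamma$, is
the Kodaira--Spencer isomorphism. Its entries thus generate the ideal of
$\Gamma$. In case (a) the same follows for the second differential, by Serre
duality and the exchange of the two factors.
\EndProof

The only feature of this formula that we use is its functoriality in the first
variable.

\begin{defi}
\label{def-formula}
{\rm
Let $X$ and $M$ be smooth connected projective varieties. A {\em diagonal
formula for $M$ over $X$} consists of a tuple $e\in K(X\times M)^c$ and maps of
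sets
\[
\delta_T\ :\ K(X\times T)^c\ \longrightarrow\ \CH^{\dim M}(T\times M),
\]
defined for all smooth $T$ and commuting with pullback in $T$, such that
$\delta_M(e)=[\Delta_M]$.
}
\end{defi}

For a fine moduli space, Proposition \ref{prop-diagonal} provides the diagonal
formula $e=[\E]$, $\delta_T(y)=c_m\langle y,\E\rangle$ over $S$.

Every projective variety $M$ carries a torsor $q:M'\to M$ under a vector
bundle, whose total space $M'$ is affine (\cite{jouanolou}, Lemme 1.5). We call
$M'$ an {\em affine model} of $M$. By homotopy invariance,
\begin{equation}
\label{eq-homotopy}
(q\times 1)^*\ :\ \CH^*(M\times T)\ \longrightarrow\ \CH^*(M'\times T)
\end{equation}
is an isomorphism for all $T$.

\begin{lemma}
\label{lemma-retraction}
Let $(e,\delta)$ be a diagonal formula for $M$ over $X$, and $q:M'\to M$ an
affine model. Let $Y$ be a smooth connected projective variety, $f:M'\to Y$ a
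morphism, and $y\in K(X\times Y)^c$ a tuple satisfying
$(1\times f)^*y=(1\times q)^*e$. Then parts \ref{item-summand} and
\ref{item-ring} of Theorem \ref{thm-main} hold for $M$ and $Y$.
\end{lemma}

\noindent
{\bf Proof:}
Let $\alpha\in\CH^{\dim Y}(M\times Y)$ correspond to the graph of $f$ under
(\ref{eq-homotopy}). Composition of correspondences commutes with flat pullback
in the first factor. Therefore
\begin{equation}
\label{eq-graph}
(q\times 1)^*(\gamma\circ\alpha)\ =\ (f\times 1)^*\gamma,
\qquad \gamma\in\CH^*(Y\times T).
\end{equation}
This shows that $\alpha^*:\gamma\mapsto\gamma\circ\alpha$ is a ring
homomorphism. Set $\beta:=\delta_Y(y)$. Then
\[
(f\times 1)^*\beta\ =\ \delta_{M'}((1\times f)^*y)\ =\
\delta_{M'}((1\times q)^*e)\ =\ (q\times 1)^*[\Delta_M].
\]
We conclude from (\ref{eq-graph}) that $\beta\circ\alpha=[\Delta_M]$, and hence
that $\alpha^*\beta^*$ is the identity.
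\EndProof

\subsection{Hilbert schemes as classifying spaces}
\label{sec-classifying}

In this section $S$ is an arbitrary smooth connected projective surface. Fix a
very ample line bundle $\OO(1)$ and a point $s\in S$. Let $T$ be a smooth
connected affine variety. The pullback of $\OO(1)$ to $S\times T$ is then ample.

\begin{lemma}
\label{lemma-sections}
Let $E$ be a vector bundle of rank $r\geq 2$ on $S\times T$. For $b\gg 0$ there
is an exact sequence
\[
0\to\OO(-b)^{r-1}\to E\to\I_Z\otimes\det(E)\otimes\OO((r-1)b)\to 0,
\]
where $Z\subset S\times T$ is finite and flat over $T$.
\end{lemma}

\noindent
{\bf Proof:}
The point is to make the degeneracy locus finite over {\em every} point of $T$.
Choose $b_0$ and a finite-dimensional space $W_0$ of sections generating
$E(b_0)$. Set $\nu:=\dim T+1$, let $b\geq b_0+\nu-1$, and let $W$ be the image of
$W_0\otimes H^0(S,\OO(b-b_0))$ in $H^0(S\times T,E(b))$. Given $\nu$ distinct
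points of $S$, some section of $\OO(b-b_0)$ vanishes at all but a prescribed one
of them. Hence the evaluation map
\begin{equation}
\label{eq-evaluation}
W\ \longrightarrow\ \bigoplus_{i=1}^{\nu}E(b)|_{(x_i,t)}
\end{equation}
is surjective, for all $t\in T$ and all distinct $x_1,\dots,x_\nu\in S$.

An element $\psi\in W^{r-1}$ is a homomorphism $\OO^{r-1}\to E(b)$. Let
$Z(\psi)$ be the subscheme defined by its maximal minors. Let $I$ be the variety
of tuples $(\psi,t,x_1,\dots,x_\nu)$, such that the $x_i$ are distinct and
$(x_i,t)\in Z(\psi)$ for all $i$. The $r\times(r-1)$ matrices of non-maximal rank
have codimension $2$. The surjectivity of (\ref{eq-evaluation}) yields
\[
\dim I\ =\ (\dim T+2\nu)+(\dim W^{r-1}-2\nu)\ =\ \dim W^{r-1}+\dim T.
\]
So the fiber of $I$ over a general $\psi$ has dimension at most $\dim T<\nu$. If
a fiber of $Z(\psi)\to T$ contained a curve, the $\nu$-tuples of points of that
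curve would form a $\nu$-dimensional subset of the fiber of $I$. Therefore
$Z:=Z(\psi)$ is quasi-finite over $T$, for general $\psi$. It is also proper over
$T$, and so it is finite.

In particular, $Z$ has codimension at least $2$. The Hilbert--Burch theorem
(\cite{eisenbud}, Theorem 20.15) gives the exact sequence, and shows that $Z$ is
empty or Cohen--Macaulay of pure codimension $2$. A Cohen--Macaulay scheme of pure
dimension $\dim T$, which is finite over the smooth variety $T$, is flat over it.
\EndProof

\begin{prop}
\label{prop-classifying}
Let $e\in K(S\times T)$. There exist integers $N,l\geq 0$, a morphism
\[
f\ :\ T\ \longrightarrow\ Y:=S^{[N]}\times\Pic^0(S)\times\PP^l,
\]
and a class $y\in K(S\times Y)$, such that $e=(1\times f)^*y$. If $\det(e)$ is
trivial on $\{s\}\times T$, one can take $l=0$.
\end{prop}

\noindent
{\bf Proof:}
Write $e=[E_1]-[E_2]$ with $E_1$, $E_2$ locally free. Since $\OO(1)$ is ample on
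$S\times T$, the bundle $E_2$ is a subbundle of $\OO(a)^c$, for some $a$ and $c$.
Thus $e=[E]-c[\OO(a)]$, where $E:=E_1\oplus(\OO(a)^c/E_2)$. Increasing $c$, we may
assume that $E$ has rank $r\geq 2$. Lemma \ref{lemma-sections} gives
\begin{equation}
\label{eq-e}
e\ =\ [\I_Z]\cdot[\det(e)]\cdot[\OO(ca+(r-1)b)]\ +\ (r-1)[\OO(-b)]\ -\ c[\OO(a)].
\end{equation}
It suffices to realize $[\I_Z]$ and $[\det(e)]$ as pullbacks, since the other
classes on the right come from $S$.

Let $N$ be the degree of $Z$ over $T$. By flatness, $[\I_Z]$ is the pullback of
the class of the universal ideal sheaf by a morphism $T\to S^{[N]}$.

Let $\mathcal{P}$ be a Poincar\'e bundle on $S\times\Pic^0(S)$, trivial on
$\{s\}\times\Pic^0(S)$. There are a line bundle $L_0$ on $S$ and a morphism
$u:T\to\Pic^0(S)$, such that
\[
\det(e)\ \cong\ L_0\otimes(1\times u)^*\mathcal{P}\otimes\ell,
\qquad \ell:=\det(e)|_{\{s\}\times T}.
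\]
As $T$ is affine, $\ell$ is globally generated. It is hence the pullback of the
hyperplane bundle by a morphism $T\to\PP^l$, with $l=0$ if $\ell$ is trivial.
\EndProof

\subsection{Normalization of the universal class}
\label{sec-proof-main}

To remove the factor $\PP^l$, we transform the universal sheaf into a class of
rank one. Given $a,b\in K(S)$ with $\chi(a\cdot b)=0$, define
\[
\tau_{a,b}\ :\ K(S\times T)\to K(S\times T),\qquad
\tau_{a,b}(y)\ :=\ y+a\cdot\pi_!(b\cdot y).
\]
This operator is $K(T)$-linear and commutes with pullback in $T$. Its inverse is
$\tau_{-a,b}$. A composition of such operators will be called {\em elementary}.

\begin{lemma}
\label{lemma-rank-one}
If $n(v)=1$, there is an elementary operator $\tau$, such that $\tau(v)$ has rank
$1$.
\end{lemma}

\noindent
{\bf Proof:}
The identity
$\chi(x\cdot\tau_{a,b}(y))=\chi\left((x+\chi(x\cdot a)b)\cdot y\right)$
shows that elementary operators preserve $n(v)$. Set $o:=[\OO_s]$ and
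$u:=1-\chi(\OO_S)o$. The operators $\tau_{o,o}$ and $\tau_{u,1}$ act on the pair
$(\rk,\chi)$ by
\[
(r,\chi)\mapsto(r,\chi+r)\qquad\mbox{and}\qquad(r,\chi)\mapsto(r+\chi,\chi).
\]
These two maps generate $SL_2(\ZZ)$. It is therefore enough to make $\rk(v)$ and
$\chi(v)$ coprime. Applying $\tau_{u,1}$ if necessary, we may assume that either
$\rk(v)\neq 0$ or $\rk(v)=\chi(v)=0$.

Choose $x$ with $\chi(x\cdot v)=1$ and set $b:=x-\rk(x)$. Then $\chi(o\cdot b)=0$.
For $t\in\ZZ$, the operator $\tau_{to,b}$ preserves $\rk(v)$ and replaces
$\chi(v)$ by $\chi(v)+t\kappa$, where
\[
\kappa\ :=\ \chi(b\cdot v)\ =\ 1-\rk(x)\chi(v)
\]
is prime to $\chi(v)$. If $\rk(v)\neq 0$, let $t$ be the product of the primes
which divide $\rk(v)$ and do not divide $\chi(v)$. Otherwise, let $t=1$. In both
cases the resulting pair is coprime.
\EndProof

\noindent
{\bf Proof of Theorem \ref{thm-main}:}
Choose $\tau$ as in Lemma \ref{lemma-rank-one}. The class $e:=\tau[\E]$ has rank
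one. Tensoring $\E$ by a line bundle $\ell$ on $\M$ multiplies $e$ by $[\ell]$, and
so it tensors $\det(e)$ by $\ell$. We can thus choose $\E$ so that $\det(e)$ is
trivial on $\{s\}\times\M$. By Proposition \ref{prop-diagonal}, the class $e$ and
the maps
\[
\delta_T(y)\ :=\ c_m\langle\tau^{-1}(y),\E\rangle
\]
form a diagonal formula for $\M$ over $S$. Apply Proposition
\ref{prop-classifying}, with $l=0$, to the pullback of $e$ to an affine model of
$\M$. The variety $Y=S^{[N]}\times\Pic^0(S)$ is smooth, connected, and projective
\cite{fogarty}. The theorem now follows from Lemma \ref{lemma-retraction}.
\EndProof

\subsection{Ruled surfaces and curves}
\label{sec-ruled}

Theorem \ref{thm-ruled} is a special case of the following statement.

\begin{prop}
\label{prop-curves}
Assume that $M$ has a diagonal formula over $C$, or over a surface birational to
$C\times\PP^1$. Then $\h(M)$ belongs to $\J(C)$.
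\end{prop}

\noindent
{\bf Proof:}
Set $S_0:=C\times\PP^1$, so that $\Pic^0(S_0)=J$.

{\bf Step 1:}
We claim that the motive of the symmetric power $C^{(a)}$ belongs to $\J(C)$. Let
$\mathcal{D}\subset C\times C^{(a)}$ be the universal divisor. Set
$e:=[\OO(\mathcal{D})]$ and
\[
\delta_T(y)\ :=\ c_a\left(\pi_!(y\cdot[\OO_\mathcal{D}])\right)
\ \in\ \CH^a(T\times C^{(a)}).
\]
Then $\delta_{C^{(a)}}(e)$ is the top Chern class of the bundle with fiber
$H^0(\OO_C(D_1)|_{D_2})$ at $(D_1,D_2)$. The zero scheme of its canonical section
is the diagonal, so $(e,\delta)$ is a diagonal formula over $C$. Over an affine
model of $C^{(a)}$, the family of line bundles $\OO(\mathcal{D})$ is pulled back
from $J\times\PP^l$, as in the last paragraph of the proof of Proposition
\ref{prop-classifying}. Lemma \ref{lemma-retraction} proves the claim.

{\bf Step 2:}
We claim that $\h(S_0^{[N]})$ belongs to $\J(C)$. Let $\Gm$ act on the factor
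$\PP^1$, with coordinate $z$. A fixed subscheme is supported over $0$ and $\infty$.
Its part over $0$ has structure sheaf $\bigoplus_j\OO_{D_j}z^j$, for effective
divisors $D_0\geq D_1\geq\cdots$ on $C$, and similarly over $\infty$. This
description holds in families. The differences $D_j-D_{j+1}$ thus identify each
component of the fixed locus with a product of symmetric powers of $C$. The
integral motive of a smooth projective variety with a $\Gm$-action is a direct sum
of effective Tate twists of the motives of the fixed components \cite{brosnan}.
The claim follows from Step 1.

{\bf Step 3:}
Suppose that $M$ has a diagonal formula over $S_0$, with $e=(e_1,\dots,e_c)$. Apply
Proposition \ref{prop-classifying} to each $e_i$, over one affine model of $M$, and
take the product of the resulting morphisms. By Lemma \ref{lemma-retraction},
$\h(M)$ is a direct summand of the motive of
$\prod_i(S_0^{[N_i]}\times J\times\PP^{l_i})$. This belongs to $\J(C)$, by Step 2.

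{\bf Step 4:}
A diagonal formula over $X$ induces one over $S_0$, whenever $K(X\times T)$ is a
retract of a power of $K(S_0\times T)$, compatibly with pullback in $T$. This holds
if $X$ is $C$ or a point, by pulling back to $S_0$ and restricting to a section.

Let $X$ be a surface birational to $S_0$. Choose a smooth projective surface
$\widetilde X$ with birational morphisms to both. Pullback and push-forward exhibit
$K(X\times T)$ as a retract of $K(\widetilde X\times T)$. The morphism
$\widetilde X\to S_0$ is a composition of blow-ups of, say, $j$ points. The blow-up
formula gives
\[
K(\widetilde X\times T)\ \cong\ K(S_0\times T)\oplus K(T)^j.
\]
All these maps are given by kernels independent of $T$, so they commute with
pullback in $T$. Thus Step 3 applies in all cases.
\EndProof

\section{The retraction in the absence of a universal sheaf}
\label{sec-non-fine}

\noindent
{\bf Proof of Theorem \ref{thm-non-fine}:}
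Set $n:=n(v)$ and choose $x\in K(S)$ with $\chi(x\cdot v)=n$. For $a\gg 0$, let
$\phi:P\to\M$ be the Severi--Brauer scheme whose fiber $P_E$ is the space of lines
in $H^0(E(a))$. Let $w$ be its relative dimension. There is a universal sheaf $\E$
on $S\times P$, which restricts to $S\times P_E$ as $E\boxtimes\OO_{P_E}(1)$
(see \cite{markman-integral}, section 3.1). The divisor class
$\xi:=c_1(\pi_!(x\cdot\E))$ has degree $n$ on lines in $P_E$. Hence
$\phi_*(\xi^w)=n^w[\M]$.

Apply Proposition \ref{prop-classifying} to the pullback of $[\E]$ to an affine
model of $P$, obtaining $Y$, $f$, and $y$. Let $\alpha\in\CH^{\dim Y}(P\times Y)$
correspond to the graph of $f$, and set
$\beta:=c_m\langle y,\E\rangle\in\CH^m(Y\times P)$. Equation (\ref{eq-graph}) and
Proposition \ref{prop-diagonal} give
\[
\beta\circ\alpha\ =\ c_m\langle\E,\E\rangle\ =\ (\phi\times\phi)^*[\Delta_\M].
\]
Define $\alpha':=(\phi\times 1)_*(\xi^w\alpha)$ in $\CH^{\dim Y}(\M\times Y)$ and
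$\beta':=(1\times\phi)_*(\xi^w\beta)$ in $\CH^m(Y\times\M)$. The projection formula
yields
\[
\beta'\circ\alpha'\ =\
(\phi\times\phi)_*\left((\xi^w\times\xi^w)\cdot(\phi\times\phi)^*[\Delta_\M]\right)
\ =\ n^{2w}[\Delta_\M].
\]
The theorem follows on dividing $\beta'$ by $n^{2w}$.
\EndProof

\begin{example}
\label{ex-non-fine}
{\rm
Let $(S,H)$ be a very general complex $K3$ surface of degree $8$, and let $v$ have
Mukai vector $(2,H,2)$. Then $n(v)=2$ and $\M$ is a $K3$ surface. The transcendental
lattice $T_S$ embeds in $T_\M$ as a Hodge substructure of index $2$ \cite{mukai}.
Suppose that $\h(\M)$ were a direct summand of $\h(S^{[N]}\times\PP^l)$. Taking
transcendental lattices of $H^2$, we would find that $T_\M$ is a direct summand of
$T_S$. The two Hodge structures would then be isomorphic, and $T_S$ would have a
Hodge endomorphism with cokernel of order $2$. This is impossible, since $T_S$ has
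rank $21$ and its Hodge endomorphisms are the integers.
}
\end{example}

\section{Higgs bundles}
\label{sec-higgs}

We prove Theorem \ref{thm-higgs}. Set $L:=K_C(D)$. The variety $\Higgs$ is smooth,
its fixed locus is projective, and $\lim_{t\to 0}(E,t\varphi)$ exists in $\Higgs$ for
every point $(E,\varphi)$ \cite{nitsure,simpson}.

{\bf Step 1:}
We construct a diagonal formula over $C$ for each component $F$ of the fixed locus.
We may assume that $\dim F\geq 1$.

Since $r$ and $d$ are coprime, there is a class $x\in K(C)$ with $\chi(x\cdot E)=1$.
Normalize the universal Higgs bundle $(\E,\Phi)$ by a trivialization of
$\det\pi_!(x\cdot\E)$. Scalars act on this line bundle with weight one, so a
normalized family is unique up to unique isomorphism. The action of $\Gm$ therefore
lifts to $\E$. Over $C\times F$ we get a weight decomposition $\E=\bigoplus_j\E_j$,
indexed so that $\Phi(\E_j)\subset\E_{j-1}\otimes L$.

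Let $\V$ be the perfect complex on $F\times F$, obtained from the universal family,
whose fiber at $((E,\varphi),(E',\varphi'))$ is
\[
R\Gamma\Bigl(C,\ \bigoplus_j\SheafHom(E_j,E'_j)\ \longrightarrow\
\bigoplus_j\SheafHom(E_j,E'_{j-1}\otimes L)\Bigr),
\]
with differential $\psi\mapsto\varphi'\psi-\psi\varphi$. Its zeroth cohomology is the
space of graded morphisms of Higgs bundles. By stability, this vanishes off the
diagonal and is one-dimensional on the diagonal.

By Serre duality, the second cohomology is dual to the space of morphisms of Higgs
bundles $\eta:E'\to E(-D)$ satisfying $\eta(E'_{j-1})\subset E_j(-D)$. If
$\eta\neq 0$, its composition with the inclusion $E(-D)\subset E$ is an isomorphism,
again by stability. However, $E_j$ and $E'_j$ have the same rank for all $j$, so
$\eta$ annihilates the non-zero summand $E'_j$ of largest index. Hence the second
cohomology vanishes everywhere.

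Along the diagonal, the first cohomology is the $\Gm$-invariant part of the tangent
space of $\Higgs$. The Kodaira--Spencer map identifies it with the tangent space of
$F$. The second case of Lemma \ref{lemma-degeneracy} thus applies, and gives
\[
[\Delta_F]\ =\ c_{\dim F}\Bigl(\sum_j\langle\E_j,\ \E_j-\E_{j-1}\otimes L\rangle\Bigr).
\]
Replacing the first arguments $\E_j$ by variables $y_j\in K(C\times T)$, we obtain a
diagonal formula. Proposition \ref{prop-curves} shows that $\h(F)\in\J(C)$.

{\bf Step 2:}
We pass from the fixed locus to $\Higgs$ by the Bia\l ynicki-Birula decomposition, as
in \cite{hpl}, Appendix A. Let $F^+$ be the set of points whose limit as $t\to 0$ lies
in $F$, and let $c_F$ be its codimension. Then $F^+\to F$ is a bundle of affine
spaces, and the $F^+$ are the strata of a filtration of $\Higgs$ by closed subsets.
The Gysin triangles exhibit the Voevodsky motive of $\Higgs$ as an iterated extension
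of the motives $M(F)(c_F)[2c_F]$. These are Chow motives, and $\Hom(A,B[1])=0$ for
integral Chow motives $A$ and $B$ (\cite{voevodsky}, Corollary 4.2.6). All the
triangles therefore split, and
\[
M(\Higgs)\ \cong\ \bigoplus_F M(F)(c_F)[2c_F].
\]
The right hand side belongs to $\J(C)$, by Step 1.
\EndProof

We will also use the cohomological form of Step 2. The closure of $F^+$ in
$F\times\Higgs$ is a correspondence, proper over $\Higgs$. On Borel--Moore homology it
splits the restriction map from a closed member of the filtration to its open stratum
$F^+$. By induction on the filtration, these correspondences induce an isomorphism of
integral Hodge structures
\begin{equation}
\label{eq-bb}
\bigoplus_F H^{i-2c_F}(F,\ZZ)(-c_F)\ \stackrel{\cong}{\longrightarrow}\ H^i(\Higgs,\ZZ),
\end{equation}
which takes algebraic classes to algebraic classes.

\section{Integral Hodge classes}
\label{sec-hodge}

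Throughout this section $k=\CC$ and the Hodge group of $J$ is $\Sp_{2g}$.

\begin{lemma}
\label{lemma-jacobian}
The integral Hodge conjecture holds for $J^a$, for all $a$.
\end{lemma}

\noindent
{\bf Proof:}
Let $\theta\in H^2(J,\ZZ)$ be the principal polarization. Choose a symplectic basis of
$H^1(J,\ZZ)$, so that $\theta=\sum_{\mu=1}^g e_\mu f_\mu$. Let $p_i:J^a\to J$ be the
projections, and set $e_{\mu i}:=p_i^*e_\mu$ and $f_{\mu i}:=p_i^*f_\mu$. Define
\[
\omega_{ii}:=p_i^*\theta,\qquad
\omega_{ij}:=(p_i+p_j)^*\theta-p_i^*\theta-p_j^*\theta\quad(i<j).
\]
Let $A\subset H^*(J^a,\ZZ)$ be the subgroup spanned by the products
$\prod_{i\leq j}\omega_{ij}^{n_{ij}}/n_{ij}!$.

Poincar\'e's formula identifies $\theta^n/n!$ with the class of the image of $C^{(g-n)}$
in $J$. So the homogeneous components of $\exp(\pm\theta)$ are classes of integral
cycles. The same then holds for $\exp(\omega_{ij})$, which is a product of pullbacks of
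$\exp(\pm\theta)$. Thus $A$ consists of classes of integral cycles. The first
fundamental theorem of invariant theory for $\Sp_{2g}$ states that $A\otimes\QQ$ is the
space of invariants in $H^*(J^a,\QQ)$, which is the space of rational Hodge classes. It
remains to prove that $A$ is saturated in $H^*(J^a,\ZZ)$.

Let $Q=(Q_{ij})$ be a symmetric $a\times a$ matrix of indeterminates. In
$H^*(J^a,\ZZ)\otimes\ZZ[Q]$ we have
\[
\exp\Bigl(\sum_{i\leq j}Q_{ij}\omega_{ij}\Bigr)
\ =\ \prod_{\mu=1}^g\exp\Bigl(\sum_{i,j}Q_{ij}e_{\mu i}f_{\mu j}\Bigr)
\ =\ \prod_{\mu=1}^g\ \sum_{|I|=|I'|}\pm\det(Q_{I,I'})\,e_{\mu I}f_{\mu I'},
\]
where $I,I'\subset\{1,\dots,a\}$ and $e_{\mu I}$, $f_{\mu I'}$ are the corresponding
products. Regard this element as a finite integer matrix, using the monomial bases of
the two tensor factors. Its columns span $A$. Its rows span the subgroup
$R\subset\ZZ[Q]$ generated by the products of at most $g$ minors of $Q$. The column span
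of an integer matrix is saturated if and only if its non-zero elementary divisors equal
$1$, and the same criterion applies to the row span. So it suffices to show that $R$ is
saturated.

We use the standard monomial theory of a symmetric matrix (\cite{dcp}, section 5). It
states that the standard products of minors form a $\ZZ$-basis of $\ZZ[Q]$, and that a
product of $j$ minors is a linear combination of standard products of at most $j$
minors. Hence $R$ is spanned by a subset of a basis of $\ZZ[Q]$.
\EndProof

\noindent
{\bf Proof of Theorem \ref{thm-hodge}:}
\ref{item-hodge})
Lemma \ref{lemma-jacobian} implies the integral Hodge conjecture for $J^a\times\PP^b$.
Integral correspondences preserve both integral Hodge classes and classes of integral
cycles. The conjecture therefore holds for every smooth projective variety whose motive
lies in $\J(C)$. Theorems \ref{thm-ruled} and \ref{thm-higgs} settle the projective
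cases, and the case of $\Higgs$ follows from (\ref{eq-bb}).

\ref{item-lattice})
Set $H:=H^1(J,\ZZ)$, and let $G$ be the group scheme $\Sp(H)$ over $\ZZ$. By the same
results, $H^i(X,\ZZ)$ is a direct summand, as an integral Hodge structure, of a sum of
Tate twists of lattices
$\bigwedge^{i_1}H\otimes\cdots\otimes\bigwedge^{i_a}H$. The projector commutes with the
Hodge group. So $H^i(X,\ZZ)$ is a direct summand as a $G$-module, and likewise for $X'$.

The exterior powers of the standard representation of a symplectic group are tilting
modules in every characteristic (\cite{donkin}, Appendix A). Tensor products and direct
summands of tilting modules are tilting, and a tilting module over $\ZZ_p$ is determined
by its character (\cite{jantzen}, Part II, Chapter E). Consequently $H^i(X,\ZZ_p)$ and
$H^i(X',\ZZ_p)$ are isomorphic $G$-modules. The formation of $\Hom_G$ commutes with the
flat extension $\ZZ\to\ZZ_p$. Hence there is a $G$-homomorphism
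$H^i(X,\ZZ)\to H^i(X',\ZZ)$ which is congruent modulo $p$ to an isomorphism. It is a
morphism of Hodge structures, and it is invertible over $\ZZ_{(p)}$.
\EndProof

\end{document}
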